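\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}

\title{Graph Automorphisms with Many Fixed Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the automorphisms of a finite connected vertex-transitive graph that fix at least a given proportion $\alpha$ of the vertices. We show that they generate a group whose exponent is bounded in terms of $\alpha$ and the valency. For large graphs of bounded valency that are locally quasiprimitive, vertex-quasiprimitive or of large girth, we deduce that every non-trivial automorphism in the group considered fixes a vanishing proportion of the vertices. In general transitive groups, we bound the composition factors of the corresponding subgroup in terms of $\alpha$ and the composition factors of a point stabiliser.
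\end{abstract}

\section{Introduction}

The \emph{fixed point ratio} $\fpr(g)$ of a permutation $g$ of a finite set is the proportion of points that it fixes. The \emph{relative fixity} of a finite graph is the largest fixed point ratio of a non-trivial automorphism. Given a finite transitive permutation group $G$ and $0<\alpha\le1$, we consider the normal subgroup
\[
N_\alpha=N_\alpha(G):=\langle g\in G\mid \fpr(g)\ge\alpha\rangle .
\]

Poto\v cnik and Spiga \cite{PS} determined the connected graphs of relative fixity greater than $1/3$ that are either cubic and vertex-transitive, or $4$-valent and both vertex- and edge-transitive. With finitely many exceptions, these are Praeger--Xu graphs \cite{PX} and their cubic relatives. They raised the problem of understanding vertex-transitive graphs of large relative fixity in any fixed valency.

The results known to us for general valency rely on a bound for the order of a vertex stabiliser. Lehner, Poto\v cnik and Spiga \cite{LPS} showed that relative fixity tends to $0$ among arc-transitive graphs with a fixed quasiprimitive local action, \emph{provided that} this action is graph-restrictive, that is, forces stabilisers to have bounded order. This covers $2$-arc-transitive graphs and prime valency. That the proviso holds for all primitive, quasiprimitive or semiprimitive local actions is the content of conjectures of Weiss, of Praeger, and of Poto\v cnik--Spiga--Verret, respectively; see \cite{PSV}. Barbieri and Poto\v cnik \cite{BP} proved the analogous theorem for vertex-primitive digraphs of bounded valency, where stabilisers are bounded by the solution of Sims' conjecture.

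In this paper we assume nothing about the order of a stabiliser, the local action, or the size of $\alpha$. We address the following question.

\begin{question*}
Let $G$ be a vertex-transitive group of automorphisms of a finite connected graph of valency at most $d$. What restrictions do $d$ and $\alpha$ place on $N_\alpha$?
\end{question*}

Here are three possible answers, in decreasing order of strength. In each of them the bound should depend on $d$ and $\alpha$ only.
\begin{enumerate}[label=(\arabic*)]
\item\label{orb} The orbits of $N_\alpha$ have bounded size.
\item\label{exp} The exponent of $N_\alpha$ is bounded.
\item\label{comp} The composition factors of $N_\alpha$ have bounded order.
\end{enumerate}
Our main result is that Conclusion \ref{exp} always holds, in a more precise form. We say that a finite group has \emph{width at most $c$} if it is a section (a quotient of a subgroup) of a direct power of $\Sym(c)$.

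\begin{theorem}\label{thm:main}
For every $d\ge2$ and $\alpha>0$ there is $c$ with the following property. Let $X$ be a finite connected graph of valency at most $d$, and let $G\le\Aut(X)$ be vertex-transitive. Then $N_\alpha$ has a series of length at most $4d+2$, with terms normal in $G$, whose factors have width at most $c$.

In particular, the exponent of $N_\alpha$ is bounded in terms of $d$ and $\alpha$, and the order of any $r$-generated subgroup of $N_\alpha$ is bounded in terms of $r$, $d$ and $\alpha$.
\end{theorem}

This has the following consequences for the graph.

\begin{corollary}\label{cor:graph}
Let $X$ and $G$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=(\roman*)]
\item\label{few} If $N_\alpha$ has at most $k$ orbits, then the number of vertices of $X$ is bounded in terms of $k$, $d$ and $\alpha$.
\item\label{girth} If $N_\alpha\ne1$, then the girth of $X$ is bounded in terms of $d$ and $\alpha$.
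\end{enumerate}
\end{corollary}

A transitive group is \emph{quasiprimitive} if all its non-trivial normal subgroups are transitive, and \emph{semiprimitive} if each normal subgroup is transitive or semiregular. The group $G$ has one of these properties \emph{locally} if the group induced by a vertex stabiliser $G_x$ on the neighbours of $x$ has it. In these cases we obtain Conclusion \ref{orb}. Part \ref{qp} below removes the proviso from the theorem of \cite{LPS}, and extends the theorem of \cite{BP} from primitive to quasiprimitive groups.

\begin{theorem}\label{thm:local}
Let $X$ and $G$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=(\roman*)]
\item\label{qp} Suppose that $G$ is locally quasiprimitive, or quasiprimitive on vertices. If $N_\alpha\neq1$, then the number of vertices of $X$ is bounded in terms of $d$ and $\alpha$.
\item\label{sp} If $G$ is locally semiprimitive, then $|N_\alpha|$ is bounded in terms of $d$ and $\alpha$.
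\end{enumerate}
\end{theorem}

The first step towards Theorem \ref{thm:main} is Conclusion \ref{comp}, which needs no graph. Call a finite group \emph{$D$-restricted} if all its composition factors have order at most $D$.

\begin{theorem}\label{thm:comp}
For every $D$ and $\alpha>0$ there is $c_0$ such that, if $G$ is a finite transitive permutation group with $D$-restricted point stabilisers, then $N_\alpha$ is $c_0$-restricted.
\end{theorem}

Neither theorem can be improved to the next conclusion on the list.

\begin{example}\label{ex:PX}
Let $s\ge2$. The vertices of the Praeger--Xu graph $C(2s,s)$ are the pairs $(i,a)$, where $i\in\bbZ/2s$ and $a\colon\{i,\dots,i+s-1\}\to\bbF_2$. The vertices $(i,a)$ and $(i+1,a')$ are adjacent if $a$ and $a'$ agree where both are defined. This graph is connected and $4$-valent, and $G=\bbF_2^{2s}\rtimes\bbZ/2s$ is vertex-transitive. Each standard basis vector fixes half of the vertices, and elements outside $\bbF_2^{2s}$ fix none. So $N_{1/2}=\bbF_2^{2s}$, whose orbits have size $2^s$. Thus Conclusion \ref{orb} fails in general.

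A Sylow $2$-subgroup of $\Sym(2^k)$ is transitive, has $2$-restricted stabilisers, and contains a cycle of length $2^{k-1}$. Thus Conclusion \ref{exp} fails in the setting of Theorem \ref{thm:comp}.
\end{example}

In the first example the size of an orbit is exponential in the number of orbits. Our bounds are far weaker, and we leave the following open.

\begin{question}
In Theorem \ref{thm:main}, if $N_\alpha$ has $k$ orbits, is their size at most $C^k$ for some $C=C(d,\alpha)$?
\end{question}

\begin{remark}
Our answer to the problem of Poto\v cnik and Spiga is structural: it does not list the graphs, as they do in valencies $3$ and $4$. Nor do we bound vertex stabilisers, so we make no claim about the three conjectures above. The classification of finite simple groups is used in Proposition \ref{prop:simple} and nowhere else directly. The same proposition uses the $S$-unit theorem, which makes our constants ineffective.
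\end{remark}

Our question is modelled on the work of Cohen, Gl\"ockner, Goffer and Lederle \cite{CGGL} on compact invariant random subgroups. They average the Haar measures of a random compact subgroup to obtain a conjugation-invariant probability measure $\nu$ on the ambient group \cite[Proposition 2.4]{CGGL}. They then use recurrence under conjugation to confine the support of $\nu$ to a normal subgroup \cite[Theorem 4.2]{CGGL}. For the stabiliser of a uniformly random vertex, their measure is
\[
\nu(\{g\})=\fpr(g)/|G_x|.
\]
So $N_\alpha$ is generated by the atoms of $\nu$ of mass at least $\alpha\,\nu(\{1\})$, which we call heavy atoms. The averaging in Lemma \ref{lem:rec} resembles recurrence: under conjugation by any subgroup, a heavy atom returns to some stabiliser a positive proportion of the time. The last assertion of Theorem \ref{thm:main} is a uniform counterpart of containment in the locally elliptic radical, one of the conclusions studied in \cite{CGGL}.

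\paragraph{Other sources of ideas.}
Normal quotients are a standard tool for symmetric graphs, developed by Praeger. Using their valency to bound the length of a normal series is due, in the setting of Cayley--Abels graphs, to Caprace--Monod \cite{CM} and Reid--Wesolek \cite{RW}. The treatment of central factors in Lemma \ref{lem:free} is Schur's transfer argument, applied to subgroups with few generators as in Mann \cite{Mann}.

\section{Preliminaries}

All groups and graphs are finite, except for one free group in Lemma \ref{lem:width}. Actions need not be faithful unless we say so. We write $G_x$ for the stabiliser of $x$.

\begin{lemma}\label{lem:rec}
Let $G$ act on a finite set $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item\label{rec1} If $g_1,\dots,g_r\in G$ have fixed point ratio at least $\alpha$, then some point is fixed by at least $\alpha r$ of them.
\item\label{rec2} Let $\fpr(g)\ge\alpha$ and $S\le G$. There are a fixed point $x$ of $g$ and a subset $A\subseteq S$ with $|A|\ge\alpha|S|$ such that $s^{-1}gsg^{-1}\in G_x$ for all $s\in A$.
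\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{rec1}, average over $\Omega$. For \ref{rec2}, choose an $S$-orbit in which $g$ fixes a proportion at least $\alpha$ of the points, and let $x$ be one of these. Take $A=\{s\in S\mid gsx=sx\}$.
\end{proof}

Suppose that $G$ is transitive on $\Omega$ and $K\trianglelefteq G$. Then $G/K$ acts on the set $\Omega/K$ of $K$-orbits, and the stabilisers are quotients of those in $G$. Since the $K$-orbits have equal size, the fixed point ratio of $gK$ on $\Omega/K$ is at least that of $g$ on $\Omega$.

Sections of a $D$-restricted group are $D$-restricted, and the primes dividing its order are at most $D$.

\begin{lemma}\label{lem:stab}
If $X$ is connected of valency at most $d$ and $G\le\Aut(X)$, then every vertex stabiliser is $d!$-restricted.
\end{lemma}

\begin{proof}
Let $G_r$ be the pointwise stabiliser of the ball of radius $r$ about $x$. Its action on the neighbourhoods of the vertices in this ball embeds $G_r/G_{r+1}$ in a direct power of $\Sym(d)$. We have $G_0=G_x$, and $G_r=1$ for large $r$.
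\end{proof}

Having width at most $c$ is preserved under sections and direct products. A group acting faithfully with orbits of size at most $c$ has width at most $c$.

\begin{lemma}\label{lem:width}
If a group has a normal series of length $h$ whose factors have width at most $c$, then the order of each $r$-generated subgroup is bounded in terms of $r$, $c$ and $h$.
\end{lemma}

\begin{proof}
A group of width at most $c$ satisfies the laws of $\Sym(c)$. If it is $r$-generated, it is therefore a quotient of $F_r/J$, where $F_r$ is free of rank $r$ and $J$ is the intersection of the kernels of all homomorphisms $F_r\to\Sym(c)$. So its order is at most $(c!)^{(c!)^r}$. In general, intersect the series with the given subgroup and use induction on $h$, noting that a subgroup of index $n$ in an $r$-generated group is $rn$-generated.
\end{proof}

We use two more elementary facts. A non-abelian simple group with a proper subgroup of index at most $n$ has order at most $n!$. If a permutation moves at least $3j$ points, then some set of $j$ points is disjoint from its image; such a set can be chosen greedily.

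\section{Simple groups}

\begin{proposition}\label{prop:simple}
Let $T$ be a non-abelian simple group and let $L\le T$ be $D$-restricted. If some $b\in T\setminus\{1\}$ has fixed point ratio at least $\alpha$ on $T/L$, then $|T|$ is bounded in terms of $D$ and $\alpha$.
\end{proposition}

If $L=T$, then $|T|\le D$. If $1<[T:L]\le2/\alpha$, then $|T|\le\lfloor2/\alpha\rfloor!$. So we assume that $[T:L]>2/\alpha$. By the classification, we may also assume that $T$ is alternating or of Lie type.

\subsection{Alternating groups}

\begin{proof}[Proof of Proposition \ref{prop:simple}, alternating case]
Let $T=\Alt(n)$. Fix an odd prime $p>\max(D,1/\alpha)$ and put $r=\lceil p/\alpha\rceil$. Assuming $n\ge3p+r$, we find an element of order $p$ in a conjugate of $L$, which is impossible.

Suppose that $b$ moves at least $3p$ of the $n$ letters. Choose a set $\Delta$ of $p$ letters with $b\Delta\cap\Delta=\varnothing$, and a $p$-cycle $t$ on $\Delta$. By Lemma \ref{lem:rec}\ref{rec1}, a conjugate of $L$ contains $t^ibt^{-i}$ and $t^jbt^{-j}$ for some $i\not\equiv j \pmod p$. It then contains
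\[
(t^ibt^{-i})(t^jbt^{-j})^{-1}=t^{i-j}\cdot bt^{j-i}b^{-1},
\]
which is a product of two disjoint $p$-cycles.

Otherwise $b$ fixes $r$ distinct letters $y_1,\dots,y_r$. Choose a letter $z$ with $w:=bz\ne z$, and put $b_i=(z\;y_i)\,b\,(z\;y_i)$. As $b$ commutes with a transposition, each $b_i$ is conjugate to $b$ in $T$. By Lemma \ref{lem:rec}\ref{rec1}, a conjugate of $L$ contains the $b_i$ for all $i$ in a set $I$ of size at least $p$. For $i\neq j$,
\[
b_ib_j^{-1}=(z\;y_i)(w\;y_i)(w\;y_j)(z\;y_j)=(w\;y_j\;y_i).
\]
For $i,j\in I$, these $3$-cycles generate the alternating group on $\{w\}\cup\{y_i\mid i\in I\}$, which contains a $p$-cycle.
\end{proof}

\subsection{Groups of Lie type}

We need two published results.

\begin{theorem}[Gluck \cite{Gluck}]\label{thm:gluck}
There is a function $\eta$, with $\eta(q)\to0$ as $q\to\infty$, such that $|\chi(b)|\le\eta(q)\chi(1)$ whenever $T$ is a simple group of Lie type over $\bbF_q$, $\chi$ is a non-trivial irreducible character of $T$, and $1\ne b\in T$.
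\end{theorem}

\begin{theorem}[Evertse \cite{Ev}, van der Poorten--Schlickewei \cite{vdPS}]\label{thm:sunit}
Fix an integer $k$ and a finite set $\pi$ of primes. The equation $x_1+\dots+x_k=1$ has only finitely many solutions in positive rationals whose numerators and denominators are products of primes in $\pi$.
\end{theorem}

The usual statement of Theorem \ref{thm:sunit} excludes vanishing subsums, which cannot occur for positive solutions.

\begin{proof}[Proof of Proposition \ref{prop:simple}, Lie type case]
The permutation character of $T$ on $T/L$ contains the trivial character once. Hence $\alpha\le[T:L]^{-1}+\eta(q)$, and $q$ is bounded. So we may assume that $T$ is a classical group over a fixed field, and it remains to bound its dimension.

Let $V$ be the natural module, of dimension $n$ over $\bbF$; from now on $q=|\bbF|$. Let $I$ be the full isometry group of the relevant form, with $I=\GL(V)$ in the linear case. We regard odd-dimensional orthogonal groups in characteristic $2$ as symplectic groups, so that the associated sesquilinear form is non-degenerate. For large $n$, the group $T$ is the quotient of $I'=[I,I]$ by its scalars, and $[I:I']\le\max(4,q)$; see \cite[Chapter 2]{KL}.

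Put $\kappa=1/(2q^3)$. We claim that the following hold for large $n$.
\begin{enumerate}[label=(\alph*)]
\item\label{wa} Every $I$-orbit on $V\setminus\{0\}$ or $V^*\setminus\{0\}$ has at least $\kappa|V|$ elements.
\item\label{wb} For $v\ne0$, every $I_v$-orbit on $V\setminus\bbF v$ has at least $\kappa|V|$ elements.
\end{enumerate}
Both are clear for $\GL(V)$. Otherwise, call the value of the quadratic or sesquilinear form at a vector its norm. In a non-degenerate space of large dimension, the non-zero vectors of any possible norm make up a proportion at least $1/(2q)$ of the space. Witt's theorem now gives \ref{wa}, since the form identifies the $I$-sets $V$ and $V^*$. For \ref{wb}, let $w\notin\bbF v$. Choose a non-degenerate subspace $Z\ni v$ of dimension at most $2$, and $z\in Z$ having the same product with $v$ as $w$ does. By Witt's theorem, the $I_v$-orbit of $w$ contains every $z+w_1$, with $0\neq w_1\in Z^\perp$, that has the same norm as $w$. There are at least $|Z^\perp|/(2q)\ge\kappa|V|$ such vectors.

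Let $\widehat L\le\GL(V)$ be generated by the scalars and the preimage of $L$ in $I'$. The primes dividing $|\widehat L|$ are at most $\max(D,q)$. Lift $b$ to $I'$ and multiply it by a scalar, so that no eigenspace of $b$ in $V$ is larger than $\ker(b-1)$. Then $b$ is not scalar, and its eigenspaces for eigenvalues other than $1$ have dimension at most $n/2$. Let $u\in I$ be uniformly random and put $b'=ubu^{-1}$. By hypothesis,
\[
\bbP(b'\in\widehat L)\ge\beta:=\alpha/\max(4,q).
\]

We make three estimates. Let $v\ne0$ and $O\subseteq V$. The law of $b'v$ is $I_v$-invariant, so by \ref{wb},
\begin{equation}\label{e1}
\bbP(b'v\in O\setminus\bbF v)\le\frac{|O|}{\kappa|V|}.
\end{equation}
If $b'v\in\bbF v\setminus\{v\}$, then $u^{-1}v$ is an eigenvector of $b$ with eigenvalue other than $1$. So by \ref{wa},
\begin{equation}\label{e2}
\bbP(b'v\in\bbF v\setminus\{v\})\le q^{1-n/2}/\kappa.
\end{equation}
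Finally, choose $0\ne f\in V^*$ vanishing on $\ker(b-1)$. If $b'$ fixes linearly independent vectors $v_1,\dots,v_r$, then $f\circ u^{-1}$ vanishes on all of them. So by \ref{wa},
\begin{equation}\label{e3}
\bbP(b'v_i=v_i\text{ for }i=1,\dots,r)\le q^{-r}/\kappa.
\end{equation}

Choose $r$ with $q^{-r}/\kappa\le\beta/4$, and put $\varepsilon=\kappa\beta/(4r)$. We may assume that $rq^{1-n/2}/\kappa\le\beta/4$. Suppose that there are $r$ linearly independent vectors $v_i$ whose $\widehat L$-orbits $O_i$ have size at most $\varepsilon|V|$. If $b'\in\widehat L$, then $b'v_i\in O_i$ for all $i$. Thus \eqref{e1}--\eqref{e3} give $\bbP(b'\in\widehat L)\le3\beta/4$, a contradiction.

Hence the $\widehat L$-orbits of size at most $\varepsilon|V|$ lie in a subspace of dimension less than $r$, and $\widehat L$ has at most $q^r+1/\varepsilon$ orbits on $V$. The sizes of these orbits, divided by $q^n$, sum to $1$ and involve only primes that are at most $\max(D,q)$. The orbit $\{0\}$ contributes the term $q^{-n}$. By Theorem \ref{thm:sunit}, $n$ is bounded.
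\end{proof}

\section{Transitive groups}

We now apply Lemma \ref{lem:rec} to one chief factor at a time.

\begin{lemma}\label{lem:chief}
For every $D$ and $\alpha>0$ there is $c_1$ with the following property. Let $G$ act transitively with $D$-restricted stabilisers, and let $M\cong T^m$ be a minimal normal subgroup, with $T$ simple. If some $g\in G$ with $\fpr(g)\ge\alpha$ does not centralise $M$, then $|T|\le c_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rec}\ref{rec2}, there is a fixed point $x$ of $g$ such that a uniformly random $u\in M$ satisfies
\begin{equation}\label{e4}
\bbP(u^{-1}gug^{-1}\in M_x)\ge\alpha.
\end{equation}
If $T$ has prime order $p>D$, then $M_x=1$. So \eqref{e4} says that the proper subgroup $C_M(g)$ has index at most $1/\alpha$ in $M$, and $p\le1/\alpha$.

Now let $M=T_1\times\dots\times T_m$ be non-abelian. The projection $L_i$ of $M_x$ to $T_i$ is $D$-restricted. Suppose that $gT_ig^{-1}=T_j$ with $i\ne j$. The $j$-th coordinate of $u^{-1}gug^{-1}$ is $u_j^{-1}gu_ig^{-1}$, which is uniform on $T_j$. Thus $[T_j:L_j]\le1/\alpha$, and $|T|\le\max(D,\lfloor1/\alpha\rfloor!)$.

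Otherwise $g$ normalises every factor and induces an automorphism $a\neq1$ on one of them, say $T=T_1$. Since $g$ normalises $M_x$, the subgroup $L_1$ is $a$-invariant, and $T\rtimes\langle a\rangle$ acts on $T/L_1$. By \eqref{e4}, $a$ has fixed point ratio at least $\alpha$ in this action. Let $a',a''$ be independent uniformly random $T$-conjugates of $a$, and put $b=a'(a'')^{-1}\in T$. Each point is fixed by both $a'$ and $a''$ with probability at least $\alpha^2$, so the expectation of $\fpr(b)$ is at least $\alpha^2$. Moreover, $b=1$ with probability $[T:C_T(a)]^{-1}$. If this index is at most $2/\alpha^2$, then $|T|$ is bounded. If not, some $b\ne1$ has $\fpr(b)\ge\alpha^2/2$, and Proposition \ref{prop:simple} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Put $N=N_\alpha$ and $c_0=\max(c_1,D)$. Take a chief series of $G$ through $N$. Suppose that some factor below $N$ is not $c_0$-restricted, and let $M/K$ be the highest one. Apply Lemma \ref{lem:chief} to the action of $G/K$ on the $K$-orbits. It shows that all the generators of $N$ centralise $M/K$. So $M/K$ is a central $p$-subgroup of $N/K$ for a prime $p>c_0$.

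The group $N/M$ is $c_0$-restricted, so its order is prime to $p$. By the Schur--Zassenhaus theorem, $M/K$ is a direct factor of $N/K$. Hence $N$ has a quotient of order $p$. But $N$ is generated by elements of point stabilisers, and their orders are prime to $p$ because $p>D$.
\end{proof}

We will also need to know how a heavy atom can permute simple factors.

\begin{lemma}\label{lem:factors}
Let $G$ act on a finite set, and let $T_1\times\dots\times T_m\trianglelefteq G$, where the $T_i$ are non-abelian simple and no $T_i$ fixes a point. If $\fpr(g)\ge\alpha$, then the number of factors not normalised by $g$ is bounded in terms of $\alpha$.
\end{lemma}

\begin{proof}
Suppose that $g$ moves at least $3j$ factors. Then there is a product $B$ of $j$ factors that has no factor in common with $B'=gBg^{-1}$. By Lemma \ref{lem:rec}\ref{rec2}, there are a point $x$ and a set $A\subseteq B$ with $|A|\ge\alpha|B|$ such that
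\[
w^{-1}\cdot gwg^{-1}\in E:=G_x\cap(B\times B')\qquad\text{for all }w\in A.
\]

Put $E_1=G_x\cap B$ and $s=\lfloor1/\alpha\rfloor!$. We first show that $|E_1|\le s$. The projection of $E$ to $B$ contains $A^{-1}$, so its normal core $B_0$ in $B$ has index at most $s$. The group $B_0$ is a product of factors and normalises $E_1$. For $T_i\le B_0$, the subgroup $E_1\cap T_i$ is normal in $T_i$. It is proper, as $T_i$ does not fix $x$, so it is trivial. Therefore $[E_1,T_i]=1$. Thus $E_1\le C_B(B_0)$, a group of order $[B:B_0]\le s$.

For $w_1,w_2\in A$, the group $E$ contains $(w_2w_1)^{-1}\cdot g(w_1w_2)g^{-1}$. So once $z=w_1w_2$ is given, $(w_2w_1)^{-1}$ is confined to one coset of $E_1$. Since $w_2w_1=w_1^{-1}zw_1$, at most $s|C_B(z)|$ pairs in $A^2$ have product $z$. In a non-abelian group at most $5/8$ of all pairs commute \cite{Gus}, so
\[
\alpha^2|B|^2\le s\sum_{z\in B}|C_B(z)|\le s\,(5/8)^j|B|^2 .
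\]
This bounds $j$.
\end{proof}

\section{Groups acting on graphs}

In the next two subsections, $G$ acts vertex-transitively on a connected graph $Y$ of valency at most $d$. We are given a normal subgroup $N\trianglelefteq G$ that acts faithfully on $Y$ and is generated by elements of fixed point ratio at least $\alpha$. We treat two kinds of normal subgroups, and then assemble them into the series of Theorem \ref{thm:main}.

\subsection{Semiregular normal subgroups}

\begin{lemma}\label{lem:free}
Let $Z\le N$ be a normal subgroup of $G$ that acts freely on the vertices, and put $Z_0=C_Z(N)$.
\begin{enumerate}[label=(\roman*)]
\item\label{f1} The group $Z/Z_0$ has width at most $\lfloor1/\alpha\rfloor$.
\item\label{f2} If all $2$-generated subgroups of $N/Z_0$ have order at most $f$, then $Z_0$ has width at most $f!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{g\in N\mid\fpr(g)\ge\alpha\}$. Since $Z$ is normal and acts freely, Lemma \ref{lem:rec}\ref{rec2} gives $[Z:C_Z(g)]\le1/\alpha$ for $g\in\Sigma$. So $Z$ acts on $\Sigma$ by conjugation with orbits of size at most $1/\alpha$. The kernel of this action is $Z_0$, which proves \ref{f1}.

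For \ref{f2}, let $x,y\in N$ and $B=\langle x,y\rangle Z_0$. The central subgroup $Z_0$ has index $j\le f$ in $B$, and the transfer $B\to Z_0$ is the map $b\mapsto b^j$. Hence $b\mapsto b^{f!}$ is a homomorphism $B\to Z_0$. As $x,y$ were arbitrary, $x\mapsto x^{f!}$ is a homomorphism $N\to Z_0$. For $g\in\Sigma$, the element $g^{f!}\in Z$ fixes a vertex and is therefore trivial. So the homomorphism is trivial, and $Z_0$ is an abelian group of exponent dividing $f!$.
\end{proof}

\subsection{Minimal normal subgroups}

We use Jordan's theorem \cite[Section 3.3]{DM}: for every $j$, a primitive group of sufficiently large degree that has a non-trivial element moving at most $j$ points contains the alternating group.

\begin{lemma}\label{lem:drop}
Suppose that $N$ is $c_0$-restricted. Let $M\le K\le N$ be normal subgroups of $G$ with the same orbits on vertices, where $M$ is minimal normal in $G$. Suppose that some $M$-orbit contains two distinct vertices at distance at most $2$. Put $C=C_K(M)$. Then the widths of $C$ and $K/C$ are bounded in terms of $d$, $\alpha$ and $c_0$.
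\end{lemma}

\begin{proof}
The group $M$ is a power of a simple group of order at most $c_0$, so it has width at most $c_0$. The group $C$ preserves each $M$-orbit $My$ and commutes with $M$. It therefore acts on $My$ through a subgroup of $N_M(M_y)/M_y$. Since $C$ acts faithfully on $Y$, it has width at most $c_0$. We turn to $K/C$, which acts faithfully on $M$.

\emph{Case 1: $M$ is an elementary abelian $p$-group.} Let $y$ be one of the two given vertices. We have $K=MK_y$, so every $K_y$-invariant subgroup of $M$ is a $K$-submodule. This applies to $M_y$, and to the subgroup $M_1$ generated by the elements of $M$ that move $y$ a distance at most $2$. The ball of radius $2$ has at most $d^2+1$ vertices, so $M_1/M_y$ is a non-zero $K$-module of order at most $p^{d^2}$. By Clifford's theorem, $M$ is a direct sum of irreducible $K$-modules of equal order. This order is then at most $c_0^{d^2}$, and $K/C$ acts faithfully on the union of the summands.

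In the remaining cases $M=T_1\times\dots\times T_m$ is non-abelian, and $K/C$ acts faithfully on $\bigcup_iT_i$. So it is enough to bound the size of the $K$-orbits on the set of factors. These all have the same size, since $G$ permutes the factors transitively.

\emph{Case 2: some $T_i$ fixes a vertex.} Let $W(y)$ be the set of factors that fix $y$. This set is constant along $M$-orbits, and $K$ preserves each $M$-orbit, so $W(y)$ is $K$-invariant. No factor fixes every vertex. By connectedness, there are adjacent vertices $y,y'$ such that $W=W(y)\setminus W(y')$ is non-empty. Each factor in $W$ fixes $y$ and acts non-trivially on its neighbours. So the product of these factors acts faithfully on the neighbours of $y$, and $|W|\le d!$. Thus $K$ has an orbit of size at most $d!$ on the factors.

\emph{Case 3: no $T_i$ fixes a vertex.} By Lemma \ref{lem:factors}, each of the given generators of $N$ moves at most $j=j(\alpha)$ factors. Let $O$ be an $N$-orbit on the factors with $|O|>1$. Choose a system of $n\ge2$ blocks in $O$ on which $N$ acts primitively. Some generator moves a block. Hence the blocks have size at most $j$, and this generator moves at most $j$ of them. Since $N$ is $c_0$-restricted, Jordan's theorem bounds $n$ in terms of $j$ and $c_0$. This bounds $|O|\le jn$, and with it the $K$-orbits.
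\end{proof}

\subsection{Normal quotients}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=N_\alpha$. By Lemma \ref{lem:stab} and Theorem \ref{thm:comp}, $N$ is $c_0$-restricted, with $c_0$ depending only on $d$ and $\alpha$.

Let $K\le N$ be normal in $G$. The quotient graph $X/K$ has the $K$-orbits as vertices, two distinct orbits being adjacent if an edge of $X$ joins them. Let $v(K)$ be the number of $K$-orbits that meet a ball of radius $1$ in $X$. This is the size of a ball of radius $1$ in $X/K$. We have $1\le v(K)\le d+1$, and $v(K')\ge v(K)$ whenever $K'\le K$.

The \emph{saturation} of $K$ is the group of all elements of $N$ that preserve every $K$-orbit. It is normal in $G$ and has the same orbits as $K$. We call $K$ \emph{saturated} if it is normal in $G$ and equals its saturation; both $N$ and $1$ are saturated. If $K$ is saturated, then $X/K$, $G/K$ and $N/K$ satisfy the standing assumptions of the previous two subsections.

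We build a chain of saturated subgroups
\[
N=K_0\ge K_0'>K_1\ge K_1'>\dots>K_s\ge K_s'=1.
\]
Given $K_i$, let $K_i'$ be minimal among the saturated subgroups of $K_i$ with $v(K_i')=v(K_i)$. If $K_i'\ne1$, let $K_{i+1}$ be maximal among the saturated proper subgroups of $K_i'$. The minimality of $K_i'$ gives $v(K_{i+1})>v(K_i)$. Hence the construction stops with $s\le d$. We split each step of the chain into two factors and bound their widths, working from the top down.

Consider $K_i/K_i'$. Since $v(K_i)=v(K_i')$, the vertices in any ball of radius $1$ in $X/K_i'$ lie in distinct $K_i$-orbits. So an element of $K_i$ that fixes a vertex of $X/K_i'$ fixes its neighbours. By connectedness it fixes every vertex of $X/K_i'$, and by saturation it lies in $K_i'$. Thus $Z=K_i/K_i'$ acts freely on the vertices of $X/K_i'$. Lemma \ref{lem:free}\ref{f1} bounds the width of $Z/Z_0$. Together with the factors already treated, this gives $(N/K_i')/Z_0$ a normal series of bounded length with factors of bounded width. Lemma \ref{lem:width} and Lemma \ref{lem:free}\ref{f2} now bound the width of $Z_0$.

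Next consider $K_i'/K_{i+1}$. Choose a minimal normal subgroup $M/K_{i+1}$ of $G/K_{i+1}$ inside it. The saturation of $M$ lies in $K_i'$ and properly contains $K_{i+1}$, so it equals $K_i'$. Therefore $M$ and $K_i'$ have the same orbits. Since $v(K_{i+1})>v(K_i')$, two distinct vertices of a ball of radius $1$ in $X/K_{i+1}$ lie in the same $M$-orbit. So Lemma \ref{lem:drop} splits $K_i'/K_{i+1}$ into two factors of bounded width.

All the subgroups introduced are normal in $G$, and there are at most $2(s+1)+2s\le4d+2$ factors. The last assertion of the theorem follows from Lemma \ref{lem:width}.
\end{proof}

\section{Reduction to boundedly generated subgroups}

Each of the remaining statements is proved by finding a suitable subgroup of $N=N_\alpha$ with few generators. Let $f(r)=f(r,d,\alpha)$ be the bound on the orders of its $r$-generated subgroups given by Theorem \ref{thm:main}.

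Note that if $N\neq1$, then some non-trivial element of $N$ fixes a vertex. By connectedness, this element fixes some vertex and moves one of its neighbours.

\begin{proof}[Proof of Corollary \ref{cor:graph}]
For \ref{few}, let $S$ contain one vertex from each $N$-orbit. For every vertex $z$ with a neighbour in $S$, choose $n_z\in N$ with $z\in n_zS$. Let $R$ be generated by these elements, of which there are at most $kd$. The set $RS$ contains all neighbours of its members, so it is the whole vertex set. Hence $X$ has at most $kf(kd)$ vertices.

For \ref{girth}, choose adjacent vertices $x,y$ and $a\in N_x\setminus N_y$. The groups $N_x$ and $N_y$ are conjugate in $G$ and so have the same order. Hence there is also some $b\in N_y\setminus N_x$. The images of the edge $xy$ under $\langle a,b\rangle$ form a subgraph with at most $2f(2)$ vertices. In it, $x$ is adjacent to $y$ and $ay$, while $y$ is adjacent to $x$ and $bx$. So every vertex of the subgraph has degree at least $2$, and the subgraph contains a cycle.
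\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $N\ne1$. If $G$ is quasiprimitive on vertices, then $N$ is transitive and Corollary \ref{cor:graph}\ref{few} applies.

Suppose that $G$ is locally semiprimitive. On the neighbours of a vertex $x$, the group $N_x$ induces a non-trivial normal subgroup of the local action. This subgroup is transitive or semiregular, and the same alternative holds at every vertex. If $G$ is locally quasiprimitive, it is transitive.

In the transitive case, any two vertices with a common neighbour lie in the same $N$-orbit, so $N$ has at most two orbits. By Corollary \ref{cor:graph}\ref{few} the number of vertices is bounded, and hence so is $|N|$. This completes the proof of \ref{qp}.

In the semiregular case, an element of $N$ that fixes two adjacent vertices fixes all their neighbours, and is therefore trivial. So $|N_x|\le d$. Counting pairs of an element and a vertex that it fixes gives $\sum_{g\in N}\fpr(g)=|N_x|$. Thus $N$ is generated by at most $d/\alpha$ elements, and $|N|\le f(\lfloor d/\alpha\rfloor)$. This proves \ref{sp}.
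\end{proof}

\end{document}
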